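\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\WC}{WC}
\DeclareMathOperator{\Dir}{Dir}

\title[Wall-crossing for twisted Hurwitz numbers]{Twisted Hurwitz numbers: Wall-crossing and lowest degree terms in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisted Hurwitz numbers count branched coverings by non-orientable surfaces. They arise from the $b$-Hurwitz numbers of Chapuy and Do\l\k{e}ga at $b=1$. Both families are known to be piecewise polynomial in two ramification profiles. For twisted Hurwitz numbers, Hahn and Markwig found the lowest degree of the polynomials in genus zero and one, and a wall-crossing formula with a correction term in genus zero. In this paper, we prove a wall-crossing formula for every genus and every $b$ which involves only Hurwitz numbers of smaller degree. We also show that the twisted analogue of strong piecewise polynomiality fails in every genus $g\ge2$, and we determine the optimal lower bound on the degree for $b$-Hurwitz numbers. For $g\geq 2$, it is independent of the genus.
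\end{abstract}

\maketitle

\section{Introduction}

A Hurwitz number counts the branched coverings of a surface with prescribed ramification. Since a covering is determined by its monodromy, such numbers can be computed in the symmetric group, by operators on symmetric functions, or by sums over tropical curves. Much of their interest for geometry comes from the way they depend on the ramification orders. We study this dependence for coverings which need not be orientable.

\subsection{Double Hurwitz numbers and their chamber structure.}
Throughout, $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ are tuples of positive integers with the same sum $d$. We write
\[
N=m+n,\qquad x=(\mu_1,\dots,\mu_m,-\nu_1,\dots,-\nu_n),\qquad x_A=\sum_{i\in A}x_i\quad\text{for }A\subset[N].
\]
The hyperplanes $x_A=0$, $\emptyset\neq A\subsetneq[N]$, are called \emph{walls}. They cut the cone of positive real $(\mu,\nu)$ with $|\mu|=|\nu|$ into open \emph{chambers}.

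Classical double Hurwitz numbers count covers of $\mathbb P^1$ with labelled profiles $\mu,\nu$ over $0,\infty$ and with $r$ simple branch points. Goulden, Jackson and Vakil \cite{GJV05} showed that they are piecewise polynomial. They also conjectured the following \emph{strong piecewise polynomiality}, which was proved by Johnson.

\begin{theorem}[Corollary 1.2, \cite{Joh15}]\label{thm-joh}
In each chamber, the classical double Hurwitz number of genus $\gamma$, with $r=2\gamma-2+N>0$, is a polynomial whose homogeneous components have degrees between $r-1$ and $4\gamma-3+N$.
\end{theorem}

A \emph{wall-crossing formula} expresses the difference between the polynomials of two adjacent chambers by smaller Hurwitz numbers. Such formulae were found in genus zero in \cite{SSV08} and in all genera in \cite{CJM11,Joh15}. Recent versions for other orientable counts appear in \cite{HK26,CH26}.

\subsection{Twisted Hurwitz numbers and $b$-Hurwitz numbers.}
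Chapuy and Do\l\k{e}ga \cite{CD22} deformed Hurwitz numbers by a parameter $b$ that keeps track of non-orientability. Burman and Fesler \cite{BF21} related the case $b=1$ to factorisations in the symmetric group, and Hahn and Markwig introduced the version with two profiles.

\begin{definition}[Twisted double Hurwitz numbers, \cite{HM24a}]
Let $g\ge0$ and $r=N-1+g$, and let $\tau\in\mathbb S_{2d}$ be an involution without fixed points. Consider the tuples $(\sigma,\eta_1,\dots,\eta_r)$ in $\mathbb S_{2d}$ such that
\begin{itemize}
\item the cycles of $\sigma$ form pairs $c\ne\tau c^{-1}\tau$ of lengths $\mu_1,\dots,\mu_m$;
\item the $\eta_i$ are transpositions that do not commute with $\tau$;
\item $\eta_r\cdots\eta_1\sigma(\tau\eta_1\tau)\cdots(\tau\eta_r\tau)$ has cycle type $\nu\cup\nu$;
\item $\sigma$, the $\eta_i$ and the $\tau\eta_i\tau$ generate a transitive group.
\end{itemize}
Then $\tilde h_g(\mu,\nu)$ is the number of these tuples times $|\Aut\mu||\Aut\nu|/(2d)!!$.
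\end{definition}

The factor $|\Aut\mu||\Aut\nu|$, which is absent in \cite{HM24a}, labels the parts. Using tropical covers, Hahn and Markwig proved that $\tilde h_g$ is a polynomial of degree $N-1+2g$ in each chamber. For $g=0,1$, they showed that the lowest degree is $r-1$, as in Theorem \ref{thm-joh} \cite[Section 6]{HM24a}. For $g=0$, they gave a wall-crossing formula with a correction term that is not expressed by Hurwitz numbers \cite[Section 7]{HM24a}. Fesler, Hahn, Karev and Markwig \cite{FHKM25} extended the tropical description and the piecewise polynomiality to all $b$, sharpening \cite[Theorem 6.6]{CD22}. We know of no further results on wall-crossing or on the lowest degree for $b\neq0$.

\subsection{Wall-crossing and degree bounds in arbitrary genus.}
In Sections \ref{sec-b} and \ref{sec-graph}, we recall $b$-Hurwitz numbers and write them as integrals over the positions of the vertices of $3$-valent graphs. In Section \ref{sec-poly}, we obtain the chamber polynomials from Lie elements and deduce a reciprocity law and a string equation.

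Our first main result is Theorem \ref{thm-wc} in Section \ref{sec-wc}. It is a wall-crossing formula for all $g$ and all $b$ in terms of $b$-Hurwitz numbers of degree less than $d$. For $b=0$, it reduces to the formula of Cavalieri, Johnson and Markwig \cite[Theorem 1.5]{CJM11}.

Our second main result is Theorem \ref{thm-low} in Section \ref{sec-low}. For $g\ge2$ and $b$ an indeterminate, the lowest degree that occurs in a chamber polynomial is exactly
\begin{equation}\label{eq-o}
o(m,n)=\begin{cases}N-1&\text{if }\min(m,n)=1,\\ 1&\text{if $m,n\ge2$ and $N$ is even},\\ 2&\text{if $m,n\ge2$ and $N$ is odd}.\end{cases}
\end{equation}
The same holds for all $b>0$ with at most $\lfloor g/2\rfloor-1$ exceptions. For twisted Hurwitz numbers, we show that the bound $r-1$ fails for all $g\ge2$ and all $m,n$, and that the lowest degree is $o(m,n)$ if $\min(m,n)=1$ or $g\in\{2,3\}$. For $m,n\ge2$ and $g\ge4$, we have not been able to exclude that $b=1$ is one of the exceptions. There we prove only that the lowest degree of $\tilde h_g$ lies between $o(m,n)$ and $N-1$.

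\section{Double $b$-Hurwitz numbers}\label{sec-b}

It is convenient to work with two independent parameters $\alpha$ and $b$. Let $\Lambda=\mathbb Q[\alpha^{\pm1},b][p_1,p_2,\dots]$, $\partial_k=\partial/\partial p_k$ and $p_k^\perp=\alpha k\partial_k$. We equip $\Lambda$ with the symmetric bilinear form for which $\langle1,1\rangle=1$ and $p_k^\perp$ is adjoint to multiplication by $p_k$. Consider the self-adjoint operators
\begin{gather*}
K=\frac1{2\alpha}\sum_{i,j\ge1}\big(p_ip_jp_{i+j}^\perp+p_{i+j}p_i^\perp p_j^\perp\big),\qquad
Q=\frac b2\sum_{k\ge1}k^2p_k\partial_k,\qquad E=\sum_{k\ge1}kp_k\partial_k,\\
\hat D=K+Q,\qquad D=\hat D-\tfrac b2E.
\end{gather*}

\begin{definition}[Double $b$-Hurwitz numbers]
We set
\[
H_r^\bullet(\mu,\nu)=\frac{\langle p_\nu,D^rp_\mu\rangle}{\alpha^N\prod\mu_i\prod\nu_j},\qquad H^\bullet(x;t)=\sum_{r\ge0}H_r^\bullet(\mu,\nu)\frac{t^r}{r!}.
\]
The connected series $H(x;t)=\sum_rH_r(\mu,\nu)t^r/r!$ is defined by
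\[
H^\bullet(x;t)=\sum_\pi\prod_{A\in\pi}\alpha^{-1}H(x|_A;t),
\]
where $\pi$ runs over the set partitions of $[N]$ with $x_A=0$ for every block $A$. Replacing $D$ by $\hat D$ gives the \emph{shifted} series $\hat H(x;t)=e^{bdt/2}H(x;t)$.
\end{definition}

For $\alpha=1+b$, the operator $D$ is the Laplace--Beltrami operator, and the $H_r$ are, up to normalisation, the double $b$-Hurwitz numbers of \cite{CD22,FHKM25}. For $(\alpha,b)=(1,0)$, they are the classical ones. We always write $r=N-1+g$.

Wick's theorem turns the definition into a tropical count, see \cite{CJMR16,HM24b,FHKM25}. For $r\ge1$,
\begin{equation}\label{eq-mono}
H_r(\mu,\nu)=\sum_\Gamma\frac{\alpha^{\gamma(\Gamma)}}{|\Aut\Gamma|}\prod_{v}\frac b2(\omega_v-1)\prod_e\omega(e).
\end{equation}
Here $\Gamma$ is a connected graph with labelled in-ends of weights $\mu_i$, labelled out-ends of weights $\nu_j$, and $r$ totally ordered vertices of valence $2$ or $3$. Each bounded edge $e$ points to a later vertex and has a positive integer weight $\omega(e)$, and the weights are balanced at each vertex. The first product is over the $2$-valent vertices, $\omega_v$ is the weight of the adjacent edges, and $\gamma(\Gamma)$ is the first Betti number. If there are $c$ vertices of valence $2$, then $2\gamma+c=g+1$. Hence only the monomials $\alpha^\gamma b^{g+1-2\gamma}$ occur in $H_r$.

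\begin{lemma}\label{lem-twist}
We have $\tilde h_g=2^{r-1}\big(H_r|_{\alpha=2,b=1}-H_r|_{\alpha=1,b=0}\big)$.
\end{lemma}

\begin{proof}
By the Correspondence Theorem of \cite[Sections 4 and 5]{HM24a}, $\tilde h_g$ counts the connected double covers $\tilde\Gamma$ of the graphs $\Gamma$ in \eqref{eq-mono} that are branched exactly at the $2$-valent vertices. The weight is $2^r\prod_v(\omega_v-1)\prod_e\omega(e)/|\Aut\tilde\Gamma|$, where automorphisms commute with the covering involution. Cutting $\Gamma$ at its $2$-valent vertices gives a graph of Euler characteristic $1-\gamma+c$. It has $2^{\gamma-1-c}$ unramified double covers, counted with automorphisms. The resulting $\tilde\Gamma$ is connected, except for the trivial cover when $c=0$, which counts $\frac12$. Now compare with \eqref{eq-mono}.
\end{proof}

\section{A graphical count without $2$-valent vertices}\label{sec-graph}

Two obstacles to wall-crossing are identified in \cite[Section 7]{HM24a}. The factor $\omega_v-1$ is not odd in $\omega_v$, and a $2$-valent vertex has to lie between its neighbours. The shift from $D$ to $\hat D$ removes the first. To deal with the second, we absorb the $2$-valent vertices into the edges.

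\begin{definition}[Flow sums]
Let $\Gamma$ be a connected graph without loop edges, with vertex set $V$ and an odd polynomial $f_e$ for each bounded edge $e$. We view a total order on $V$ as a word $w$, and direct each bounded edge towards its later vertex. For $(x_v)\in\mathbb Z^V$ with sum zero, we set
\[
Z_w(x)=\sum_\omega\prod_ef_e(\omega(e)).
\]
The sum is over all positive integer weights on the bounded edges such that the outflow minus the inflow at each $v$ equals $x_v$. We extend $w\mapsto Z_w$ linearly. The reversed word is denoted by $\overline w$, and the subword on $S\subset V$ by $w|_S$.
\end{definition}

Write $x(S)=\sum_{v\in S}x_v$. Since $\Gamma$ is connected, we have
\begin{equation}\label{eq-supp}
Z_w(x)=0\quad\text{unless $x(S)>0$ for every initial segment $\emptyset\ne S\subsetneq V$ of $w$.}
\end{equation}

Now let $\Gamma$ be $3$-valent with $N$ labelled ends, and let $x_v$ be the sum of the $x_i$ over the ends at $v$. Place the vertices at positions $\mathbf t=(t_v)\in[0,t]^V$, and let $w(\mathbf t)$ list them from left to right. A bounded edge $e=vv'$ has length $l_e=|t_v-t_{v'}|$. The $i$-th end, attached to $v$, has length $l_i=t_v$ if $i\le m$ and $l_i=t-t_v$ otherwise. We take
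\[
f_e(k)=k\,e^{bl_ek^2/2}.
\]
This is a power series in $b$ whose coefficients are odd polynomials in $k$. All statements below are understood coefficientwise in $b$.

\begin{proposition}\label{prop-int}
We have
\begin{equation}\label{eq-int}
\hat H(x;t)=\sum_\Gamma\frac{\alpha^{\gamma(\Gamma)}}{|\Aut\Gamma|}\int_{[0,t]^V}e^{\frac b2\sum_il_ix_i^2}\,Z_{w(\mathbf t)}(x)\,d\mathbf t,
\end{equation}
where $\Gamma$ runs over the connected $3$-valent graphs with $N$ labelled ends and without loop edges. For $N=2$, we include the graph without vertices, which contributes $e^{bd^2t/2}/d$.
\end{proposition}

\begin{proof}
Insert Duhamel's expansion
\[
e^{t\hat D}=\sum_{q\ge0}\int_{0<t_1<\dots<t_q<t}e^{(t-t_q)Q}K\cdots Ke^{(t_2-t_1)Q}Ke^{t_1Q}\,dt_1\cdots dt_q
\]
into $\langle p_\nu,e^{t\hat D}p_\mu\rangle$ and apply Wick's theorem. Each $K$ gives a $3$-valent vertex with a factor $1/\alpha$. Each contraction of a $p_k^\perp$ with a $p_k$ gives an edge of weight $k$, with a factor $\alpha ke^{blk^2/2}$ if its length is $l$. Counting the ends as edges, a connected graph has $N-1+\gamma$ more edges than vertices. Dividing the connected part by $\alpha^{N-1}\prod\mu_i\prod\nu_j$ gives \eqref{eq-int}.
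\end{proof}

\section{Piecewise polynomial structure via Lie elements}\label{sec-poly}

In this section, we find an expression for the polynomial of a chamber that is valid at all lattice points, including those outside the chamber. Let $\mathcal A$ be the free associative $\mathbb Q$-algebra on $V$ modulo the words with a repeated letter, and let $\mathfrak l\subset\mathcal A$ be the Lie algebra generated by $V$. A \emph{Lie element} is an element of $\mathfrak l$ all of whose words contain every letter.

\begin{lemma}\label{lem-res}
If $L$ is a Lie element, then $Z_L$ is a polynomial on the whole lattice $\{x\in\mathbb Z^V\mid x(V)=0\}$, and $Z_L(-x)=(-1)^{|V|-1}Z_L(x)$.
\end{lemma}

\begin{proof}
Lie elements are spanned by left-normed brackets, so we may assume that $V=[q]$ and $L=[\cdots[[1,2],3],\dots,q]$. As $f_e$ is odd, the series $\phi_e(u)=\sum_{k>0}f_e(k)e^{ku}$, $\operatorname{Re}u<0$, is a linear combination of even derivatives of $1/\sinh^2(u/2)$. It therefore extends to an even polynomial in $\coth(u/2)$. Thus
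\[
F(u)=e^{-\sum_vx_vu_v}\prod_{e=vv'}\phi_e(u_v-u_{v'})
\]
does not depend on the directions of the edges. Put $u_1=0$. Then $Z_w(x)$ is the integral of $F\prod_{v\ge2}\frac{du_v}{2\pi i}$ over the circles $\operatorname{Re}u_v=c_v$ in $\mathbb C/2\pi i\mathbb Z$, for any numbers $c_v$ that increase along $w$ and have $c_1=0$.

The words of $L$ arise by writing each $v\ge2$ to the right or, with a minus sign, to the left of all smaller letters. Taking $c_v=\pm v$, we see that $Z_L(x)$ is the integral over the product of the boundaries of the annuli $|\operatorname{Re}u_v|\le v$. The integral over $u_q$ is the sum of the residues at $u_q=u_v$, $v<q$. Each residue is the exponential factor at $u_q=u_v$, times a polynomial in $x$ and in the remaining functions $\coth((u_i-u_j)/2)$. Repeating this for $u_{q-1},\dots,u_2$ leaves a polynomial in $x$.

The parity follows from $Z_{\overline w}(x)=Z_w(-x)$ and $\overline L=(-1)^{q-1}L$.
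\end{proof}

Call $\xi\in\mathbb R^V$ \emph{generic} if $\xi(S)=0$ holds exactly for $S=\emptyset$ and $S=V$. For such $\xi$, we set
\[
L_\xi(w)=\sum(-1)^{l-1}\,w|_{S_1}w|_{S_2}\cdots w|_{S_l},
\]
where the sum is over the ordered set partitions $(S_1,\dots,S_l)$ of $V$ with $\xi(S_1\cup\dots\cup S_j)<0$ for $1\le j<l$. These are the generalised retarded products of Epstein, Glaser and Stora \cite{EGS75}, or Dynkin elements in the sense of Aguiar and Mahajan \cite[Chapter 14]{AM17}. The next lemma is known in that context. We give a short proof by Birkhoff factorisation.

\begin{lemma}\label{lem-lie}
$L_\xi(w)$ is a Lie element.
\end{lemma}

\begin{proof}
Grade $\mathcal A$ by $\xi$, and let $\pi$ be the projection onto the negative degrees. For $w=v_1\cdots v_q$, put
\[
X=(1+v_1)\cdots(1+v_q)=1+Y,\qquad Y=\sum_{S\ne\emptyset}w|_S.
\]
Since $1+v=e^v$, we have $X\in\exp\mathfrak l$. We have $\mathfrak l=\mathfrak l_{<0}\oplus\mathfrak l_{\ge0}$. By the Baker--Campbell--Hausdorff formula and induction on word length, there is an $M\in\exp\mathfrak l_{<0}$ such that $MX=e^a$ with $a\in\mathfrak l_{\ge0}$. From $\pi(MX)=0$ we get $M=1-\pi(MY)$. Iterating this equation shows that the degree zero part of $MX=M+MY$ is $1+L_\xi(w)$. The degree zero part of $e^a$ is $1+a_0$, where $a_0\in\mathfrak l$ is that of $a$.
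\end{proof}

Let $C$ be a chamber and $\Gamma$ a graph as in \eqref{eq-int}. We choose $\xi=\xi(C)$ as a small generic perturbation of the vector $(x_v)$ given by a point of $C$. If $A(S)$ denotes the set of ends attached to $S$, then $x(S)=x_{A(S)}$. For $A(S)\ne\emptyset,[N]$, the sign of $\xi(S)$ is the sign of $x_{A(S)}$ on $C$. Hence $\xi(S)<0$ implies $x(S)\le0$ on the closure $\overline C$, and \eqref{eq-supp} gives
\begin{equation}\label{eq-closed}
Z_w(x)=Z_{L_\xi(w)}(x)\qquad\text{for all lattice points }x\in\overline C.
\end{equation}
The right hand side is a polynomial by Lemmas \ref{lem-res} and \ref{lem-lie}. In particular, we recover that $H_r$ agrees on $C$ with a polynomial $P_r^C$ for $r\ge1$. We write $P^C(x;t)$ for the generating series, with constant term $1/d$ if $N=2$, and $\hat P^C=e^{bdt/2}P^C$.

\begin{proposition}\label{prop-str}
The chamber polynomials have the following properties.
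\begin{enumerate}
\item \emph{(Reciprocity)} $\hat P^C(-x;t)=(-1)^{N-1}\hat P^C(x;t)$.
\item If $N\ge4$, then $\hat P^C(0;t)=0$. If $N=2$, then $\hat P^C-e^{bd^2t/2}/d$ vanishes at $d=0$.
\item \emph{(String equation)} For each chamber $C'$ for $(m,n)$, there is a chamber $C$ for $(m,n+1)$ with $P_r^C(\mu,(\nu,0))=r\,d\,P^{C'}_{r-1}(\mu,\nu)$. The same holds with the roles of $\mu$ and $\nu$ exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|V|=N-2+2\gamma$, so (1) follows from Lemma \ref{lem-res}. By \eqref{eq-closed}, the right hand side of \eqref{eq-int} computes $\hat P^C$ on all of $\overline C$. Since $Z_w(0)=0$ for $|V|\ge2$, this gives (2).

For (3), let $C$ be the chamber whose closure contains $C'\times\{0\}$, and evaluate \eqref{eq-int} there. The vertex that carries the end of weight $0$ subdivides an edge or an end of a graph with $N$ ends. It admits a flow only if its position $s$ lies between the endpoints of that edge. In particular, subdivided loop edges do not contribute. The subdivision multiplies the contribution by the weight of the edge. The weights of all edges passing over $s$ add up to $d$, so integrating over $s$ gives $\hat P^C(\mu,(\nu,0);t)=t\,d\,\hat P^{C'}(\mu,\nu;t)$. Finally, $H_r(\mu,\nu)=H_r(\nu,\mu)$ because $D$ is self-adjoint.
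\end{proof}

\section{Wall-crossing formulae in arbitrary genus}\label{sec-wc}

\begin{definition}[Wall-crossing]
Let $I\subset[m]$ and $J\subset[n]$ be non-empty proper subsets and $\delta=|\mu_I|-|\nu_J|$. Let $C_+$ and $C_-$ be chambers with a common facet in the wall $\delta=0$, with $\delta>0$ on $C_+$. We set $\WC_r=P_r^{C_+}-P_r^{C_-}$.
\end{definition}

We work on $\Lambda^{\otimes3}$. Operators on the first, second and third factor carry no, one and two primes respectively. We define
\[
\Omega=\frac1\alpha\sum_{k\ge1}k\big(p_k^\perp p_k'^{\perp}+p_k'p_k''+p_k^\perp p_k''\big),\qquad
\mathbb D=D+D'+D''+bE'+b\,\Omega.
\]

\begin{theorem}[Wall-crossing for double $b$-Hurwitz numbers]\label{thm-wc}
For every $r$ and every lattice point $(\mu,\nu)\in C_+$, we have
\begin{equation}\label{eq-wc}
\WC_r(\mu,\nu)=\frac{\Big\langle p_{\nu_J}\,p''_{\nu_{J^c}}\,e^{-\sum_kp_kp_k'/(\alpha k)},\ \mathbb D^r\,p_{\mu_I}\,p''_{\mu_{I^c}}\,e^{-\sum_kp_k'p_k''/(\alpha k)}\Big\rangle}{\alpha^{N-1}\prod\mu_i\prod\nu_j}.
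\end{equation}
The wall-crossing of $\tilde h_g$ is $2^{r-1}$ times the value of \eqref{eq-wc} at $(\alpha,b)=(2,1)$, minus $2^{r-1}$ times its value at $(1,0)$.
\end{theorem}

\begin{remark}[Expression by smaller Hurwitz numbers]\label{rem-small}
The operator $E-E'+E''$ commutes with $\mathbb D$ and has eigenvalue $d$ on both vectors in \eqref{eq-wc}. Moreover, $\mathbb D$ never raises $E$ and never lowers $E''$. So only the degrees
\[
E\le|\mu_I|,\qquad E'\le\delta,\qquad E''\le|\nu_{J^c}|
\]
contribute, and all three bounds are less than $d$. With $\mathbb D_0=\mathbb D-b\Omega$, we have
\[
\mathbb D^r=\sum_jb^j\sum_{r_0+\dots+r_j=r-j}\mathbb D_0^{r_0}\Omega\,\mathbb D_0^{r_1}\cdots\Omega\,\mathbb D_0^{r_j},\qquad
D^sp_\lambda=\sum_{\kappa\vdash|\lambda|}\frac{\alpha^{\ell(\lambda)}\prod\lambda_i}{|\Aut\kappa|}H_s^\bullet(\lambda,\kappa)\,p_\kappa.
\]
The four summands of $\mathbb D_0$ commute, and $\Omega$ only adds and removes parts. Thus \eqref{eq-wc} is an explicit finite sum of products of Hurwitz numbers $H^\bullet$ of degree less than $d$. For $(\alpha,b)=(1,0)$, only $j=0$ remains, and we obtain \cite[Theorem 1.5]{CJM11}:
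\begin{multline*}
\WC_r=\sum_{r_1+r_2+r_3=r}\ \sum_{\lambda,\kappa\vdash\delta}(-1)^{r_2}\binom r{r_1,r_2,r_3}\frac{\prod\lambda_i\prod\kappa_j}{|\Aut\lambda||\Aut\kappa|}\\
\cdot H_{r_1}(\mu_I,(\nu_J,\lambda))\,H^\bullet_{r_2}(\kappa,\lambda)\,H_{r_3}((\mu_{I^c},\kappa),\nu_{J^c}).
\end{multline*}
The shape of $\Omega$ was suggested by the triangular term that couples Fock spaces in the work of Maulik and Okounkov \cite{MO19}. We use none of their results.
\end{remark}

We first compute the wall-crossing of a single graph. The two steps of the following proof correspond to the heavy and the light formula of \cite{CJM11}. Let $A\subset[N]$ be the set of ends given by $I$ and $J$, so that $\delta=x_A$. For $B\ne\emptyset,A,A^c,[N]$, the form $x_B$ has the same non-zero sign on $C_+$, on $C_-$ and at a generic point of their common facet. Applying this to $A$ or $A^c$ with one element removed gives
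\begin{equation}\label{eq-big}
\mu_i>\delta\ \ (i\in I),\qquad\nu_j>\delta\ \ (j\in J^c)\qquad\text{on }C_+.
\end{equation}

\begin{lemma}\label{lem-three}
Let $\xi=\xi(C_-)$ and let $x\in C_+$ be a lattice point. Then
\begin{equation}\label{eq-three}
Z_w(x)-Z_{L_\xi(w)}(x)=\sum(-1)^{|V_2|}\,Z_{w|_{V_1}\overline{w|_{V_2}}\,w|_{V_3}}(x),
\end{equation}
where the sum is over all decompositions $V=V_1\sqcup V_2\sqcup V_3$ with $A(V_1)=A$ and $A(V_3)=A^c$. The set $V_2$ may be empty.
\end{lemma}

\begin{proof}
The left hand side is the sum of $(-1)^lZ_{w|_{S_1}\cdots w|_{S_l}}(x)$ over the partitions in $L_\xi(w)$ with $l\ge2$. By \eqref{eq-supp}, a term vanishes unless every proper initial union $S$ has $\xi(S)<0<x(S)$, which is equivalent to $A(S)=A$. So we sum over all ordered partitions with $A(S_1)=A$ and $A(S_l)=A^c$. Fix $V_1=S_1$ and $V_3=S_l$. In the notation of Lemma \ref{lem-lie}, the signed sum over the middle blocks is the part of
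\[
\sum_{j\ge0}(-Y)^j=X^{-1}=(1-v_q)\cdots(1-v_1)
\]
with letter set $V_2$. This part is $(-1)^{|V_2|}\overline{w|_{V_2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wc}]
The series $\hat P^{C_+}-\hat P^{C_-}$ is obtained from \eqref{eq-int} by replacing $Z_w$ with \eqref{eq-three}. On the $d$-eigenspace of $E-E'+E''$, we have
\[
\mathbb D+\tfrac b2d=(Q+Q'+Q'')+(K+K'+K''+b\Omega).
\]
We must therefore show that \eqref{eq-wc}, with $\mathbb D^r$ replaced by the exponential of $t$ times this operator, gives the same series. As in Proposition \ref{prop-int}, we expand in the second bracket and apply Wick's theorem.

The edges and $3$-valent vertices of the resulting graphs lie in three \emph{layers}, one for each tensor factor. We direct the edges of layers $1$ and $3$ to the right and those of layer $2$ to the left. There are also $2$-valent \emph{junctions}, where an edge of weight $k$ passes to a higher layer. Put $\epsilon=bk^2/2$. The three summands of $b\Omega$ give junctions $1\to2$, $2\to3$ and $1\to3$ at any position $\sigma$, each with the factor $2\epsilon\,d\sigma/(\alpha k)$. The two exponentials give junctions $1\to2$ at position $t$ and $2\to3$ at position $0$, each with the factor $-1/(\alpha k)$.

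The weights form a balanced flow without directed cycles. Hence every component has ends, and their $x_i$ add up to zero. Since $x$ lies on no wall, the graph is connected.

No end is attached to a junction. For the out-ends in $J$ and the in-ends in $I^c$, this holds because no flow enters layer $1$ or leaves layer $3$ at a junction. The total flow that leaves layer $1$ at junctions is $\delta$, and so is the total flow that enters layer $3$ at junctions. So for the other ends it follows from \eqref{eq-big}.

Erasing the junctions thus gives a graph $\Gamma$ as in \eqref{eq-int}, a decomposition $V_1\sqcup V_2\sqcup V_3$ into layers as in Lemma \ref{lem-three}, and a flow for the word $w|_{V_1}\overline{w|_{V_2}}w|_{V_3}$. Conversely, fix these data and sum over the ways to insert junctions. Consider an edge of weight $k$ from a vertex at position $s$ to a vertex of a higher layer at position $s'$. It contributes $\alpha k$ times the following factor. From layer $1$ to layer $2$, we get
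\[
\int_{\max(s,s')}^te^{\epsilon(2\sigma-s-s')}2\epsilon\,d\sigma-e^{\epsilon(2t-s-s')}=-e^{\epsilon|s-s'|}.
\]
From layer $2$ to layer $3$, we get
\[
\int_0^{\min(s,s')}e^{\epsilon(s+s'-2\sigma)}2\epsilon\,d\sigma-e^{\epsilon(s+s')}=-e^{\epsilon|s-s'|}.
\]
From layer $1$ to layer $3$, the edge passes either directly or through layer $2$. Using the first identity in the latter case, we get
\[
\int_{s<\sigma<s'}e^{\epsilon(s'-s)}2\epsilon\,d\sigma-\int_0^{s'}e^{\epsilon|s-\sigma|}e^{\epsilon(s'-\sigma)}2\epsilon\,d\sigma+e^{\epsilon(s+s')}=e^{\epsilon|s-s'|}.
\]
Indeed, the first integral cancels the part $\sigma>s$ of the second, and the rest is evaluated by the previous identity.

So every bounded edge contributes $\alpha f_e(k)$, with a minus sign if exactly one of its vertices lies in $V_2$. The vertices in $V_2$ are $3$-valent and carry no ends, so the product of these signs is $(-1)^{|V_2|}$. This matches \eqref{eq-three} and proves \eqref{eq-wc}. The last statement follows from Lemma \ref{lem-twist}.
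\end{proof}

\begin{example}
Let $m=n=2$, $I=J=\{1\}$ and $g=0$, so that $r=3$. This is the case used in \cite[Section 7]{HM24a} to illustrate the correction term. Put $\Sigma=\sum\mu_i(\mu_i-1)+\sum\nu_j(\nu_j-1)$. In \eqref{eq-wc}, the terms without $\Omega$ give $b\delta(\frac32\Sigma+6\delta^2)$. The three summands of $\Omega$ give $-3b\delta^3$, $-3b\delta^3$ and $b\delta^3$. Hence $\WC_3=b\delta(\frac32\Sigma+\delta^2)$, as one also finds from \eqref{eq-mono}.
\end{example}

\section{Lowest degree terms of the chamber polynomials}\label{sec-low}

In this section, degrees are taken in the variables $\mu_i,\nu_j$, and $o(m,n)$ is defined by \eqref{eq-o}.

\begin{theorem}[Lowest degree]\label{thm-low}
Fix $g\ge2$ and $m,n\ge1$, and let $r=N-1+g$.
\begin{enumerate}
\item In every chamber, all homogeneous components of $P_r^C$ and of $\tilde h_g$ have degree at least $o(m,n)$.
\item Let $\alpha=1+b$. In some chamber, the component of $P_r^C$ of degree $o(m,n)$ is non-zero. This holds for $b$ an indeterminate, and for all $b>0$ with at most $\lfloor g/2\rfloor-1$ exceptions.
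\item In some chamber, $\tilde h_g$ has a non-zero component of degree $N-1<r-1$. If $\min(m,n)=1$ or $g\le3$, then in some chamber it has a non-zero component of degree $o(m,n)$.
\end{enumerate}
\end{theorem}

The proof rests on two propositions which show that certain linear terms do not vanish.

\begin{proposition}\label{prop-one}
Let $(\alpha,b)=(2,1)$ and $r\ge3$. The coefficient $\ell_r$ of $d$ in $H_r((d),(d))$ satisfies $(-1)^{r-1}\ell_r>0$.
\end{proposition}

\begin{proof}
The graph without vertices contributes $2^{-r}d^{r-1}(d-1)^r$ to $H_r$ and $2^{-r}d^{2r-1}$ to $\hat H_r$. By Proposition \ref{prop-str}(2), $\ell_r$ is therefore the coefficient of $d^2$ in $a_r=d\,\hat H_r((d),(d))=[p_d]\hat D^rp_d$.

\emph{Step 1: reduction to two variables.} We use a special case of the deformed Calogero--Moser--Sutherland operators of Sergeev and Veselov \cite{SV05}. Let $\varphi$ be the ring homomorphism with $\varphi(p_k)=y_1^k+y_2^k-2y_3^k$, where $y_{1,2}=e^{s/2\pm\rho}$ and $y_3=e^{-s/2}$. For $f$ homogeneous of degree $d$, we claim that $\varphi(\hat Df)=\mathcal D_d\varphi(f)$, where
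\[
\mathcal D_d=\frac12\partial_\rho^2+\frac12\coth\rho\,\partial_\rho+d\,\partial_s+\frac{\sinh\rho\,\partial_\rho-d\sinh s}{\cosh s-\cosh\rho}.
\]
Both sides are differential operators of order two in $f$ that annihilate $1$, so it suffices to check $f=p_d$ and $f=p_ip_j$. For $p_d$, we sum the geometric series in $\frac d2\sum_{i+j=d}\varphi(p_ip_j)$. On both sides, $y_{1,2}^d$ then has the coefficient $d^2\pm\frac d2\coth\rho-d\coth\frac{s\pm\rho}2$, and $y_3^d$ has the coefficient $d^2+2d\sinh s/(\cosh s-\cosh\rho)$. For $p_ip_j$, both sides deviate from the Leibniz rule by $2ij\,\varphi(p_{i+j})$. This proves the claim.

Let $F_j=\varphi(\hat D^jp_d)$. We have $F_j\in\mathbb Q[d][[s,\rho^2]]$ by induction. Indeed, $\cosh s-\cosh\rho$ is a unit times $s^2-\rho^2$, and a numerator that is divisible by it for all positive integers $d$ is divisible by it over $\mathbb Q[d]$. From $F_0=2ds+d^2\rho^2+O(d^3)$, we get $F_j=d^2G_j+O(d^3)$ for $j\ge1$, where
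\[
G_1=3+\rho\coth\rho+2\,\frac{\rho\sinh\rho-s\sinh s}{\cosh s-\cosh\rho},\qquad G_{j+1}=\mathcal D_0G_j.
\]
We have $\varphi(p_k)|_{\rho=0}=2ks+O(s^3)$ and $[p_{i+j}]\hat D(p_ip_j)=2ij$. Hence $a_r=\frac{d^2}2a_{r-1}+\frac12[s^2]F_{r-1}|_{\rho=0}$. As $a_{r-1}$ vanishes at $d=0$, we obtain $\ell_r=\frac12[s^2]G_{r-1}|_{\rho=0}$.

\emph{Step 2: reduction to one variable.} Put $z=\cosh\rho-1$ and $\eta=\cosh s-1$. Then
\[
\mathcal D_0=\frac12\partial_z\,z(z+2)\,\partial_z-\frac{z(z+2)}{z-\eta}\,\partial_z.
\]
Since $G_{j+1}$ is a power series, $\partial_zG_j=(z-\eta)\Phi_j$ for a power series $\Phi_j$ in $s,z$. With $\Psi_j=z(z+2)\Phi_j$, we get $G_{j+1}=\frac12((z-\eta)\partial_z\Psi_j-\Psi_j)$. It follows that
\[
\Phi_{j+1}=\tfrac12\partial_z^2\big(z(z+2)\Phi_j\big),\qquad G_{j+1}|_{z=0}=-\eta\,\Phi_j|_{z=0}.
\]
Write $\Phi_j|_{s=0}=(-1)^j\sum_{k\ge0}e_{j,k}(-z/2)^k$. Then
\begin{equation}\label{eq-rec}
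\ell_r=\tfrac14(-1)^{r-1}e_{r-2,0},\qquad e_{j+1,k}=\tfrac12(k+1)(k+2)(e_{j,k+1}-e_{j,k}).
\end{equation}
We have $G_1|_{s=0}=3-(z+3)\chi$ with $\chi=\rho/\sinh\rho$. The equation $z(z+2)\chi'+(z+1)\chi=1$ gives $\chi=\sum_k\frac{k!}{(2k+1)!!}(-z)^k$. Therefore
\[
e_{1,k}=\frac{2^k(k+1)(k+2)!}{(2k+5)!!}=\frac{k+1}8\int_0^1\frac{\theta^{k+2}\,d\theta}{\sqrt{1-\theta}}=\frac18\sum_{i\ge0}\binom{2i}i4^{-i}\frac{k+1}{k+i+3}.
\]

\emph{Step 3: positivity.} Let $\mathcal M$ be the set of smooth functions on $(-\infty,0)$ that are positive together with all their derivatives. Put $u_k=-1/(k+1)$. Then $e_{1,k}=\phi_1(u_k)$ for
\[
\phi_1(u)=\frac18\sum_{i\ge0}\binom{2i}i\frac{4^{-i}}{1-(i+2)u}.
\]
The series converges locally uniformly for $\operatorname{Re}u<0$, so $\phi_1\in\mathcal M$. The map $\varsigma(u)=u/(1-u)$ preserves $(-\infty,0)$, has positive derivatives of all orders $\ge1$, and sends $u_k$ to $u_{k+1}$. Hence the functions
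\[
\phi_{j+1}(u)=\frac{\phi_j(\varsigma(u))-\phi_j(u)}{2(\varsigma(u)-u)}=\frac12\int_0^1\phi_j'\big((1-\theta)u+\theta\varsigma(u)\big)\,d\theta
\]
lie in $\mathcal M$ by the chain rule. Since $u_{k+1}-u_k=1/((k+1)(k+2))$, the recursion \eqref{eq-rec} gives $e_{j,k}=\phi_j(u_k)>0$.
\end{proof}

For $m,n\ge2$, we detect a linear term by crossing a wall. We denote the Bernoulli numbers by $B_j$.

\begin{proposition}\label{prop-two}
Let $m,n\ge2$ with $N$ even, let $c\ge1$ and $r=N+c$. For the wall $\delta=\mu_1-\nu_1-\dots-\nu_{n-1}=0$, the coefficient of $\alpha b^c$ in $\WC_r$ has a non-zero linear part.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-str}(2), $P^C$ and $\hat P^C$ have the same linear part. So we may use \eqref{eq-int} and \eqref{eq-three} for the graphs with $\gamma=1$.

\emph{Step 1: the contributing graphs.} The flow sum over the cycle vanishes at $x=0$, and so does the factor of any bounded edge outside the cycle. Thus a linear term can only arise if $\Gamma$ is an $N$-cycle with one end at each vertex. Then $\Aut\Gamma$ is trivial and $V_2=\emptyset$. Flow leaves each component of $V_1$, and $\mu_1$ is the only in-end at $V_1$, so $V_1$ is an arc.

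The cycle consists of two paths from the vertex of $\mu_1$ to the vertex of $\nu_n$. We name them $L$ and $R$, which counts each cycle twice. Their edges from $V_1$ to $V_3$ have weights $k$ and $\delta-k$ with $0<k<\delta$. Balancing then forces a positive flow along both paths. So the only condition on the positions is that they increase along each path within $V_1$ and within $V_3$.

At $x=0$, the edge weights become $k$ on $L$ and $-k$ on $R$. The product of the $f_e$ becomes $-(-1)^\varrho k^Ne^{bk^2T}$, where $\varrho$ is the number of inner vertices of $R$ and $2T$ is the length of the cycle. We may include $k=0$ in the flow sum, and $\sum_{0\le k<\delta}k^j=B_j\delta+O(\delta^2)$.

Put $a=n-1$ and $a'=m-1$. Let $y_0<\dots<y_a$ be the positions of $V_1$ and $z_0>\dots>z_{a'}$ those of $V_3$, so that $\mu_1$ is attached at $y_0$ and $\nu_n$ at $z_0$. The other ends can be labelled in $a!\,a'!$ ways, and the cycle is then determined by assigning each of their vertices to $L$ or $R$. Hence the linear part in question is
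\begin{equation}\label{eq-lin}
-a!\,a'!\,B_{N+2c}\,W_c\,\delta,\qquad\text{where}\quad\sum_{c}W_c\frac{t^{N+c}}{(N+c)!}=\frac12\int\sum_{\text{assignments}}(-1)^\varrho e^T\,dy\,dz,
\end{equation}
and the integral is over ordered positions in $[0,t]$. Since $N$ is even, $B_{N+2c}\ne0$. It remains to show that $W_c\ne0$.

\emph{Step 2: the sum over assignments.} Let $y_L,y_R$ be the positions of the last vertices of the two paths in $V_1$, and $z_L,z_R$ those of their first vertices in $V_3$. With $u_+=\max(u,0)$, we have
\[
T=z_0-y_0+(y_L-z_L)_++(y_R-z_R)_+.
\]
Reassigning $y_1$ changes the sign. It affects $(y_L,y_R)$ only if $y_2,\dots,y_a$ lie on one path. So the signed sum of a function $\phi(y_L,y_R)$ over the assignments in $V_1$ is
\[
\phi(y_a,y_0)-\phi(y_a,y_1)+(-1)^a\big(\phi(y_0,y_a)-\phi(y_1,y_a)\big).
\]
This also holds for $a=1$. The same applies to $V_3$, and $a\equiv a'$ modulo $2$. Put
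\[
X=z_0-y_0+(y_a-z_{a'})_++(\tau-\sigma)_+,\qquad Y=z_0-y_0+(y_a-\sigma)_++(\tau-z_{a'})_+.
\]
Then
\[
\frac12\sum(-1)^\varrho e^T=\int_{y_0}^{y_1}d\tau\int_{z_1}^{z_0}d\sigma\,(-\partial_\tau\partial_\sigma)\big(e^X+(-1)^ae^Y\big).
\]
The derivatives are taken as distributions. Writing $\Dir$ for the Dirac measure, we have
\[
-\partial_\tau\partial_\sigma e^X=e^X\big(\Dir(\tau-\sigma)+\mathbf 1_{\tau>\sigma}\big),\qquad-\partial_\tau\partial_\sigma e^Y=e^Y\,\mathbf 1_{\sigma<y_a,\ \tau>z_{a'}}.
\]
The functions $X$ and $Y$ are homogeneous of degree one and positive on the respective supports. So if $a$ is even, then $W_c>0$ for all $c\ge1$.

\emph{Step 3: odd $a$.} For $\tau>\sigma$, we have $X=Y$ and the two densities cancel. What remains is $\Dir(\tau-\sigma)-\mathbf 1_{\tau<\sigma}$ on the region $y_0,z_{a'}<\tau\le\sigma<y_a,z_0$, multiplied by the exponential of $z_0-y_0+y_a-z_{a'}-(\sigma-\tau)$. Put $i=n-2$ and $j=m-2$. Integrating out $y_1,\dots,y_{a-1}$ and $z_1,\dots,z_{a'-1}$ gives the factor $[\lambda^i\kappa^j]e^{\lambda(y_a-\tau)+\kappa(\sigma-z_{a'})}$. The total exponent is then
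\[
(\tau-y_0)+(1+\kappa)(\tau-z_{a'})+(1+\lambda+\kappa)(\sigma-\tau)+(z_0-\sigma)+(1+\lambda)(y_a-\sigma).
\]
So the integral is a convolution of three functions of $\tau$, $\sigma-\tau$ and $t-\sigma$. We take the Laplace transform in $t$, with dual variable $\zeta$, and write $u=\zeta-1$ and $v=\zeta-2$. This gives
\[
\sum_c\frac{W_c}{\zeta^{N+c+1}}=[\lambda^i\kappa^j]\ U(\kappa)\Big(1-\frac1{u-\lambda-\kappa}\Big)U(\lambda),\qquad U(\lambda)=\frac1{\zeta(v-\lambda)}\Big(\frac1u+\frac1{u-\lambda}\Big).
\]
Define numbers $\psi_{kl}$ by
\[
\sum_{k,l}\psi_{kl}\lambda^k\kappa^l=\frac{(2-\lambda)(2-\kappa)}{(1-\lambda)(1-\kappa)(1-\lambda-\kappa)},\quad\text{that is,}\quad\psi_{kl}=(k+2)(l+2)+\sum_{k'<k,\,l'<l}\psi_{k'l'}.
\]
Using $\frac{v-\lambda-\kappa}{(v-\lambda)(v-\kappa)}=\frac1v\big(1-\frac{\lambda\kappa}{(v-\lambda)(v-\kappa)}\big)$, the Laplace transform becomes
\[
\frac1{\zeta^2vu^{N-1}}\Big(\psi_{ij}-\sum_{k<i,\,l<j}\psi_{kl}\big(1+\tfrac1v\big)^{i-k+j-l}\Big)=\frac1{\zeta^2vu^{N-1}}\Big(mn-\sum_{q\ge1}\frac{\beta_q}{v^q}\Big),
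\]
where $\beta_q=\sum_{k<i,\,l<j}\psi_{kl}\binom{i-k+j-l}q\ge0$. Let $\mathsf h_k$ be the complete homogeneous symmetric polynomial, with exponents denoting repeated arguments. Then
\[
W_c=mn\,\mathsf h_{c-1}(1^{N-1},2)-\sum_{q\ge1}\beta_q\,\mathsf h_{c-1-q}(1^{N-1},2^{q+1}).
\]
If $c=1$ or $\min(m,n)=2$, the sum vanishes and $W_c>0$.

Otherwise, $c\ge2$, and $m,n\ge4$ are even. We have
\[
(c-1)\mathsf h_{c-1}(1^{N-1},2)=(N-1)\mathsf h_{c-2}(1^N,2)+2\mathsf h_{c-2}(1^{N-1},2,2)\le(N+1)\mathsf h_{c-2}(1^{N-1},2,2).
\]
Hence $W_c<0$ whenever
\begin{equation}\label{eq-beta}
(c-1)\beta_1>mn(N+1).
\end{equation}
From $\psi_{kl}\ge(k+2)(l+2)$, we get
\begin{align*}
\beta_1&\ge\frac{ij}{12}\big((i+1)(i+5)(j+3)+(i+3)(j+1)(j+5)\big)\\
&\ge\frac{i(i+3)j(j+3)N}{12}\ge mnN\,\frac{(m-\frac32)(n-\frac32)}{12}.
\end{align*}
For $N\ge12$, the last fraction exceeds $\frac43$, so \eqref{eq-beta} holds. For $\{m,n\}=\{4,6\}$, it holds because $\beta_1=330>264$. For $m=n=4$, we have $\beta_1=78$ and $mn(N+1)=144$. So \eqref{eq-beta} holds for $c\ge3$, while $W_2=144-78\ne0$.
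\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}]
By Theorem \ref{thm-joh}, the classical term in Lemma \ref{lem-twist} has no component of degree less than $r-1\ge N$. So $\tilde h_g$ and $2^{r-1}P_r^C|_{\alpha=2,b=1}$ agree in degrees up to $N-1$.

(1) If $m,n\ge2$, then $\hat P^C$ has no constant term in $x$, and it is even if $N$ is odd, by Proposition \ref{prop-str}. This gives the bound for $P^C=e^{-bdt/2}\hat P^C$. If $m=1$, there is one chamber, and $P_r^C$ is a symmetric polynomial in $\nu_1,\dots,\nu_n$. We show by induction on $n$, for fixed $g$, that its monomials have degree at least $n$. For $n=1$, this follows from Proposition \ref{prop-str}(2), since the graph without vertices contributes $(b/2)^rd^{r-1}(d-1)^r$. For $n>1$, it is clear for a monomial that contains all $\nu_j$. For any other monomial, it follows from the string equation. The case $n=1$ is symmetric.

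(2) The string equation preserves $g$. It turns a non-zero component of degree $k$ for $(m,n)$ into one of degree $k+1$ for $(m+1,n)$ and for $(m,n+1)$. If $m,n\ge2$ and $N$ is odd, we can lower one of $m,n$ by one and keep both at least $2$. So it suffices to find a linear term for $m=n=1$, and for $m,n\ge2$ with $N$ even.

In these cases, Propositions \ref{prop-one} and \ref{prop-two} give a chamber and a linear monomial whose coefficient $\sum_\gamma c_\gamma\alpha^\gamma b^{g+1-2\gamma}$ is a non-zero polynomial in $\alpha$ and $b$. We have $c_0=0$. For $N=2$, this is visible in the contribution above. For $N\ge4$, the linear part is that of $\hat P_r^C$, to which trees contribute only in degree $N-1+2g$. If $2\gamma=g+1$, then $c_\gamma=0$ by Theorem \ref{thm-joh}. So the coefficient equals
\[
\alpha b^{g-1}\sum_{\gamma=1}^{\lfloor g/2\rfloor}c_\gamma\Big(\frac\alpha{b^2}\Big)^{\gamma-1}.
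\]
The function $(1+b)/b^2$ is injective for $b>0$. Hence, for $\alpha=1+b$, the coefficient has at most $\lfloor g/2\rfloor-1$ positive zeros.

(3) Proposition \ref{prop-one} and $N-2$ applications of the string equation give a non-zero component of degree $N-1$ at $b=1$. This degree is $o(m,n)$ if $\min(m,n)=1$. For $g\le3$, there are no exceptions in (2).
\end{proof}

\begin{example}
For $g=2$ and $m=n=1$, the bound $r-1$ would exclude a linear term. From \eqref{eq-mono} and Lemma \ref{lem-twist}, we find
\[
\tilde h_2((d),(d))=\frac{41}{30}d^5-\frac52d^4+\frac12d^3+\frac12d^2+\frac2{15}d.
\]
The last coefficient is $4\ell_3=e_{1,0}$, in agreement with \eqref{eq-rec}.

For $m=n=2$, the four chambers are distinguished by which of $\mu_1,\mu_2,\nu_1,\nu_2$ is smallest. By the string equation and symmetry, the linear part is a constant multiple of this smallest entry. For $g=2$, we have $W_1=4$, so the constant for $H_5$ is $4\alpha bB_6$ by \eqref{eq-lin}. Thus the linear part of $\tilde h_2((\mu_1,\mu_2),(\nu_1,\nu_2))$ is
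\[
\frac{64}{21}\min(\mu_1,\mu_2,\nu_1,\nu_2),
\]
whereas $r-1=4$.
\end{example}

\end{document}
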